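\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{definition}{Definition}

\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\ff}{{\bf f}}
\newcommand{\one}{{\bf 1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title[Strange duality and complete intersections]{Strange duality characterizes complete intersection singularities}
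\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider weighted homogeneous Gorenstein surface singularities with a rational orbit curve, three Dolgachev numbers and a positive Gorenstein parameter. We show that such a singularity has a strange dual of the form $\ff-xyz$, with $\ff$ weighted homogeneous, if and only if it is a complete intersection. The complete intersections are classified. Their codimension is at most three, and their duals are given by one formula. This determines the exact range of a duality of Ebeling and Takahashi.
\end{abstract}
\maketitle

\section*{Introduction}

Arnold's strange duality \cite{A} interchanges the Dolgachev and the Gabrielov numbers of the 14 exceptional unimodal singularities. Ebeling and Wall \cite{EW} extended it to certain complete intersections in $\CC^4$, whose duals are virtual members of the bimodal series. Ebeling and Takahashi explained both dualities by the Berglund-H\"ubsch transposition \cite{BH}. They treated invertible polynomials in \cite{ET1}, and in \cite{ET2} they found seven families of complete intersections in $\CC^4$ for which the duality holds. In these families the dual comes from a polynomial $\ff-xyz$, where $\ff$ is weighted homogeneous and has four monomials. The two sets of numbers are interchanged \cite[Theorem~4]{ET2}, and the zeta function of the monodromy at infinity is given by the Poincar\'e series of the complete intersection \cite[Theorem~5]{ET2}. Their later paper \cite{ET3} deals with the eight virtual quadrangle complete intersections, which have four Dolgachev numbers.

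Here we ask which singularities with three Dolgachev numbers have a dual. Let $X$ be a weighted homogeneous normal Gorenstein surface singularity whose orbit curve is a projective line with three isotropic points, and let its Gorenstein parameter $a$ be positive. Nothing is assumed about the equations of $X$ or its embedding dimension. Our main result, Theorem~\ref{thm:main}, says that \emph{$X$ has a dual of the form $\ff-xyz$ if and only if $X$ is a complete intersection}.

The two directions rest on two classifications. On the side of $X$, we prove that all but one of the equations of a complete intersection can be chosen to be binomials, and that the last one is a trinomial (Theorem~\ref{thm:CI}). By Nakajima's description of toric complete intersections \cite{N}, the singularity is then given by a lattice trapezoid, and its codimension is at most three. This bound is attained. For $a=1$ the complete intersections are the well-known $14+8$ triangle singularities, see \cite{EW,LP}, and see \cite{HLU} for hypersurfaces of higher dimension.

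On the other side, we prove that the global Milnor number of $\ff-xyz$ is at least $\gamma_1+\gamma_2+\gamma_3-1+a$, where the $\gamma_i$ are the Gabrielov numbers and $a$ is the Gorenstein parameter (Theorem~\ref{thm:mu}). A dual has to attain this bound. Equality forces $\ff$ to define a toric polar Cremona transformation. These transformations were classified by Graf von Bothmer, Ranestad and Sottile \cite{BRS}, and their Newton polygons are again the trapezoids of Nakajima.

We then show that every trapezoid which occurs yields a dual pair, with the exchange of Dolgachev and Gabrielov numbers and with the formula for the zeta function. The trapezoid of normalized area one gives the invertible polynomials. The families of \cite{ET2} with $a>0$ belong to the two trapezoids of normalized area two. The paper ends with examples and with a stronger form of the converse, for arbitrary polynomials, which we have not been able to prove.

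\section{Triangular singularities} \label{SectTri}

We first fix the class of singularities. As for invertible polynomials, it is useful to admit gradings by groups with torsion.

Let $\alpha_1,\alpha_2,\alpha_3$ be positive integers with $\eps:=1-\sum 1/\alpha_i>0$. Let $e_1,e_2,e_3$ be the standard basis of $\ZZ^3$ and put
\[
\one:=(1,1,1),\qquad b_i:=\alpha_ie_i-\one,\qquad |m|:=\sum_{i}\langle m,e_i\rangle/\alpha_i\quad(m\in\ZZ^3).
\]
Thus $|b_i|=\eps$. Let $B$ be the symmetric matrix with columns $b_i$. Its inverse is ${\rm diag}(1/\alpha_i)+(1/(\eps\alpha_i\alpha_j))_{ij}$. Hence
\begin{equation}\label{eq:B}
B^{-1}\text{ has positive entries},\qquad \langle B^{-1}m,\one\rangle=|m|/\eps .
\end{equation}
Take variables $\xi_1,\xi_2,\xi_3$ and write $s_i:=\xi_i^{\alpha_i}$ and $\Xi:=\xi_1\xi_2\xi_3$.

\begin{definition}
Let $M$ be a lattice with $B\ZZ^3\subset M\subset\ZZ^3$ and let $G:=\Hom(\ZZ^3/M,\CC^*)$. We call
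\[
X=\Spec R:=\{\xi\in\CC^3\mid s_1+s_2+s_3=0\}/G
\]
a \emph{triangular singularity} with \emph{Dolgachev numbers} $\alpha_1,\alpha_2,\alpha_3$. Its \emph{Gorenstein parameter} is $a:=[M:B\ZZ^3]$, and its \emph{dual group} is
\[
A_X:=\exp(2\pi\sqrt{-1}\,B^{-1}M)\subset(\CC^*)^3 .
\]
\end{definition}

The group $A_X$ has order $a$. It is the dual of $G$ in the sense of \cite{BHe}, taken with respect to the matrix $B$. The numbers $\alpha_i$ and the group $A_X$ determine $X$. We write $N\supset\ZZ^3$ for the lattice dual to $M$.

The ring $R$ is spanned by the monomials $\xi^m$ with $m\in M$, $m\geq0$. It is graded by
\[
L:=M/M^0,\qquad M^0:=\ZZ(b_1-b_2)+\ZZ(b_1-b_3).
\]
Let $\vec m\in L$ be the class of $m$ and let $\vec\omega$ be the common class of the $b_i$. The function $|\cdot|$ factors through $L$, and we write $|u|$ for its value on the degree of a homogeneous element $u$. An element of $G$ which fixes two coordinates is trivial, because $M$ contains the $b_i$. So $G$ acts freely on the surface outside the origin, and $X$ is a normal isolated singularity. It is Gorenstein, since the residue of $d\xi_1d\xi_2d\xi_3/(s_1+s_2+s_3)$ is invariant. This generator of the canonical module has degree $-\vec\omega$.

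The group $\widehat G:=\Hom(L,\CC^*)$ acts on $X\setminus\{0\}$. The quotient is the line $\{s_1+s_2+s_3=0\}\subset\PP^2$, and the exceptional orbits are the curves $D_i:=\{\xi_i=0\}\setminus\{0\}$, with isotropy groups of order $\alpha_i$. The order $\ord_i$ of a monomial along $D_i$ is its exponent of $\xi_i$. Different monomials are not proportional on $X$.

The singularities of the introduction are the triangular singularities with $L\cong\ZZ$. Indeed, the coordinate ring of such a singularity is the section ring of a line bundle $\mathcal L$ on its orbifold curve, and $\mathcal L^{a}$ is the canonical bundle \cite{W}. The Picard group of the curve is $\ZZ^3/M^0$, the canonical class is $\vec\omega$, and the total coordinate ring is $\CC[\xi]/(s_1+s_2+s_3)$ \cite{GL}. One takes for $M$ the preimage of $\ZZ\mathcal L$.

\section{Polynomials of cusp type} \label{SectCusp}

We shall meet the cusp singularities
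\begin{align*}
T_{\gamma_1,\gamma_2,\gamma_3}&:\quad xyz=x^{\gamma_1}+y^{\gamma_2}+z^{\gamma_3},\\
T_{\gamma_1,\gamma_2;\gamma_3,\gamma_4}&:\quad Z_3Z_4=Z_1^{\gamma_1}+Z_2^{\gamma_2},\quad Z_1Z_2=Z_3^{\gamma_3}+Z_4^{\gamma_4},
\end{align*}
and we begin with a way of recognizing them (cf.\ \cite{ET1}).

Let $\Phi_0$ be the function $xyz$ or the pair $(Z_3Z_4-\eta Z_1^q,\,Z_1Z_2)$, where $\eta\in\{0,1\}$. Give the variables positive weights for which $\Phi_0$ is homogeneous, and fix $e>0$. Let $\Phi(s)=\sum_{j\ge0}s^j\Phi_j$, where $\Phi_j$ is homogeneous and exceeds $\Phi_0$ in degree by $je$ in each component. Assume that $\Phi(1)$ converges. Near a general point of the axis of a variable $u$, the formal family $\{\Phi(s)=0\}$ is a deformation of two crossing sheets. Let $\theta_u$ be the order in $s$ of its critical value in the transversal directions. This is the multiplicity of the relative singular scheme along the axis. If $\eta=1$, the $Z_1$-axis does not lie on $\{\Phi_0=0\}$, and we put $\theta_{Z_1}:=0$. Finally put $u^*:=xyz$ in the first case, and $Z_1^*=Z_2^*:=Z_3Z_4$, $Z_3^*=Z_4^*:=Z_1Z_2$ in the second.

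\begin{lemma}\label{lem:cusp}
If all $\theta_u$ are finite, then the germ $\{\Phi(1)=0\}$ at the origin is the cusp singularity with the exponents $\gamma_u$ given by $\gamma_u\deg u=\deg u^*+\theta_ue$.
\end{lemma}

\begin{proof}
Modulo the partial derivatives of $\Phi_0$ and the multiples of its components, every term reduces to a combination of powers of single variables $u$, each placed in the component containing $u^*$. By induction on $j$, there are formal homogeneous changes of the coordinates and of the equations, equal to the identity modulo $s$, which give the family the form $xyz=\phi_1(x)+\phi_2(y)+\phi_3(z)$ or
\[
Z_3Z_4=\phi_1(Z_1)+\phi_2(Z_2),\qquad Z_1Z_2=\phi_3(Z_3)+\phi_4(Z_4).
\]
The $\phi_i$ depend on $s$. For reasons of degree, there are no linear terms in the first case, and in the second case at most one equation has linear terms. So the transversal critical point is on the $u$-axis, and the critical value is $\phi_u(u)$ up to a unit. Therefore $\phi_u$ begins with a non-zero multiple of $s^{\theta_u}u^{\gamma_u}$.

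Now put $s=1$. To remove the units $\phi_u/u^{\gamma_u}$, multiply the variables and the equations by units. This is a linear system for the logarithms of the units. Its determinant is $\prod\gamma_i$ times $1-\sum1/\gamma_i$ or $1-(1/\gamma_1+1/\gamma_2)(1/\gamma_3+1/\gamma_4)$ respectively, and it is positive by the formula for $\gamma_u$. Finally, formally isomorphic isolated singularities are isomorphic.
\end{proof}

\begin{lemma}\label{lem:node}
Let $\phi(y,z)$ be a power series such that $\phi_y(0,0)\ne0$ and $\phi(0,z)$ has order $k\geq1$. Then the critical value of $yz-s\phi$ has order $k+1$ in $s$.
\end{lemma}

\begin{proof}
Write $\phi=y\psi+\phi(0,z)$. At the critical point $z=s\phi_y$ and $y=s\phi_z$. So $z$ has order $1$ and $y$ has order at least $k$. The critical value is $sy^2\psi_y-s\phi(0,z)$.
\end{proof}

Let $\ff(x,y,z)$ be weighted homogeneous of degree $1$ for positive rational weights $w_1,w_2,w_3$ with $w:=w_1+w_2+w_3<1$. Its singularity need not be isolated. Its Newton polygon $\Delta$ lies in the triangle $\{E\in\RR^3_{\geq0}\mid\sum w_iE_i=1\}$.

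\begin{definition}
The polynomial $F:=\ff-xyz$ is \emph{of cusp type} if its singularity at the origin is isolated.
\end{definition}

We call $\Delta$ \emph{admissible} if one of the following holds for the $x$-axis, and likewise for the other two axes.
\begin{itemize}
\item[(A)] $\Delta$ contains a point $(\gamma_1,0,0)$.
\item[(B)] Up to an exchange of $y$ and $z$, the polygon $\Delta$ contains lattice points $(u,1,0)$ and $(v,0,k)$ with $k\ge1$, and $kE_2+E_3\ge k$ on $\Delta$. Here we put $\gamma_1:=k(u-1)+v$.
\end{itemize}
An admissible polygon is the triangle with the corners of type (B) cut off, since it contains all vertices of that figure. So each of its edges either lies in a coordinate plane or is the segment in (B). We speak of \emph{side edges} and \emph{corner edges}.

\begin{proposition}\label{prop:adm}
The polynomial $F$ is of cusp type if and only if $\Delta$ is admissible. In this case $\{F=0\}$ has the singularity $T_{\gamma_1,\gamma_2,\gamma_3}$ at the origin, and $\sum1/\gamma_i<1$.
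\end{proposition}

\begin{proof}
Let $F$ be of cusp type and suppose that $\ff$ contains no power of $x$. As $F$ is not singular along the $x$-axis, $\ff$ contains $x^uy$, say. As $F$ is not divisible by $y$, it contains some $x^vz^k$. The smallest $k$ gives (B). Conversely, apply Lemma~\ref{lem:cusp} to $xyz-s\ff$ with $e=1-w$. We have $\theta_x=1$ in case (A), and $\theta_x=k+1$ in case (B) by Lemma~\ref{lem:node}. In both cases $\gamma_1w_1=w+\theta_x(1-w)>w$.
\end{proof}

\begin{definition}
The $\gamma_i$ are the \emph{Gabrielov numbers} of $F$. Let $A_F$ be the group of diagonal matrices $g$ with $F\circ g=\det(g)F$. Its order $a_F$ is the \emph{Gorenstein parameter} of $F$.
\end{definition}

The group $A_F$ is the annihilator of the lattice $\Lambda_F$ generated by the vectors $E-\one$, $E\in{\rm Supp}(\ff)$. Form the matrix $B$ with $\alpha_i:=\gamma_i$. In the cases (A) and (B) we have
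\begin{equation}\label{eq:b}
b_1=(\gamma_1,0,0)-\one,\qquad b_1=k\bigl((u,1,0)-\one\bigr)+\bigl((v,0,k)-\one\bigr)
\end{equation}
respectively. Hence $B\ZZ^3\subset\Lambda_F\subset\ZZ^3$. If $d$ is the index of the lattice generated by ${\rm Supp}(\ff)$, then $a_F=d-dw_1-dw_2-dw_3$. For an invertible polynomial this is the Gorenstein parameter of the canonical system of weights.

\begin{definition}
The \emph{transpose} $X_F$ of $F$ is the triangular singularity with Dolgachev numbers $\gamma_1,\gamma_2,\gamma_3$ and dual group $A_F$. Equivalently, $N=B^{-1}\Lambda_F$.
\end{definition}

We now write $X_F$ by equations. For a three-dimensional pointed rational cone $\sigma\subset N_\RR$ put $Y_\sigma:=\Spec\CC[\sigma^\vee\cap M]$. If $\sigma$ contains $e_1,e_2,e_3$, there is a natural map $X\to Y_\sigma$. We call $(\sigma,m_0)$, with $m_0\in M$, a \emph{presentation} of $X$ if $m_i:=m_0+b_i\in\sigma^\vee$ and this map identifies $X$ with the hypersurface
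\[
\widetilde\ff:=\xi^{m_1}+\xi^{m_2}+\xi^{m_3}=0 .
\]

\begin{proposition}\label{prop:transp}
{\rm (1)} Let $F$ be of cusp type. Let $\sigma$ be the cone over $B^{-1}(\Delta-\one)$, and let $m_0$ be the linear form which is $1$ on this polygon. Then $(\sigma,m_0)$ is a presentation of $X_F$.

{\rm (2)} Let $(\sigma,m_0)$ be a presentation of a triangular singularity $X$, and let $\sigma$ be the cone over a lattice polygon $\Delta'$ at lattice height one. Then $m_0$ is the height function, and $\Delta:=B\Delta'+\one$ is an admissible polygon with $\gamma_i=\alpha_i$, for suitable positive weights with $w<1$.
\end{proposition}

In both cases the point $n$ of height one corresponds to the exponent $E=Bn+\one$, so that $E_i=\langle m_i,n\rangle$. Thus $\ff$ and $\widetilde\ff$ have transposed matrices of exponents.

\begin{proof}
We use the following observation in both parts. A non-zero element of $M$ orthogonal to a two-dimensional face of $\sigma$ lies in $\pm\sigma^\vee\subset\pm\RR^3_{\ge0}$, and so it is not in $M^0$. Hence $m_1,m_2,m_3$ have different restrictions to such a face.

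(1) We have $m_0\in M$, since $N$ is generated by points of height one. By \eqref{eq:b}, the $e_i$ lie on the boundary of $\sigma$. Let $X'$ be the hypersurface $\widetilde\ff=0$ in $Y_\sigma$. Each vertex of $\Delta$ lies in a coordinate plane, so $X'$ contains no toric divisor. It is therefore the closure of its part in the torus, which is $X_F\setminus\bigcup\overline D_i$. The map $X_F\to X'$ is homogeneous and sends no $D_i$ to the vertex. Hence it is finite, birational and surjective.

In case (A), $D_1$ is mapped to a two-dimensional orbit on which $\widetilde\ff$ is the binomial $\xi^{m_2}+\xi^{m_3}$. In case (B), it is mapped to the orbit of an edge of lattice length one. The variety $Y_\sigma$ is smooth there, and $\xi^{m_2}$ is a transversal coordinate which is not cancelled by the other terms. So $X'$ is smooth outside the vertex. Being Cohen-Macaulay, it is normal, and $X_F\cong X'$.

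(2) Let $\tau$ be the face of $\sigma$ which has $e_1$ in its relative interior. Then $D_1$ lies in the orbit of $\tau$, so $\tau\ne\sigma$. The vector $e_1$ is primitive in $N$, as $\langle b_2,e_1\rangle=-1$. Note that
\begin{equation}\label{eq:val}
\langle m_0,e_1\rangle-1=\langle m_2,e_1\rangle=\langle m_3,e_1\rangle<\langle m_1,e_1\rangle .
\end{equation}
If $\tau$ is a ray, then $e_1$ is a vertex of $\Delta'$ and $(\alpha_1,0,0)\in\Delta$. Since $X$ contains no toric divisor, $\langle m_0,e_1\rangle=1$.

Otherwise $D_1$ is the whole orbit of $\tau$. As $X$ is smooth along it, so is $Y_\sigma$, and $\widetilde\ff$ vanishes there to order one. Let $n,n'$ be the vertices spanning $\tau$ and write $e_1=\beta n+\beta'n'$ with positive integers $\beta,\beta'$. The three pairs $(\langle m_i,n\rangle,\langle m_i,n'\rangle)$ are different, and we may assume that one of them is $(1,0)$. If it belonged to $m_1$, then by \eqref{eq:val} the other two would have first entry $0$ and would be equal. So we may assume that it belongs to $m_2$. By \eqref{eq:val} the pair of $m_3$ is $(0,k)$ with $\beta=k\beta'$. Hence $e_1=kn+n'$ and $\langle m_0,e_1\rangle=k+1$.

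In all cases $m_0$ agrees with the height on $e_1,e_2,e_3$, so it is the height. Thus $\Delta\subset\RR^3_{\ge0}$, and by \eqref{eq:B} the entries of $B^{-1}m_0/(1+|m_0|/\eps)$ are positive weights for $\Delta$ with $w<1$. In the second case $n$ and $n'$ give points $(u,1,0)$ and $(v,0,k)$. The form $km_2+m_3-km_0$ vanishes on $\tau$ and $|\cdot|$ is positive on it, so it lies in $\sigma^\vee$. This is (B), and $b_1=kBn+Bn'$ gives $\gamma_1=\alpha_1$.
\end{proof}

\section{Complete intersection singularities} \label{SectCI}

For integers $p,q\ge0$ and $r\ge1$ with $p+q\ge1$, consider the trapezoid
\[
\Delta_{p,q,r}:=\{(i,j)\in\RR^2\mid 0\le j\le r,\ 0\le i\le p+qj\}.
\]
It is a triangle if $p=0$. On the cone over it, with coordinates $(i,j,h)$, we have the linear forms
\begin{equation}\label{eq:l}
l_1=j,\qquad l_2=rh-j,\qquad l_3=i,\qquad l_4=ph+qj-i,\qquad m_0=h .
\end{equation}
The corresponding monomials $Z_1,\dots,Z_4,W$ embed the toric variety of this cone in $\CC^5$ as
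\[
Y_{p,q,r}:\qquad Z_1Z_2=W^r,\qquad Z_3Z_4=W^pZ_1^q .
\]
Nakajima's theorem \cite{N} (see also \cite[\S4]{DHZ}) says, in dimension three, that a normal affine toric variety without torus factor is a complete intersection if and only if its cone is unimodularly equivalent to the cone over some $\Delta_{p,q,r}$.

\begin{theorem}\label{thm:CI}
A triangular singularity is a complete intersection if and only if it has a presentation with $Y_\sigma=Y_{p,q,r}$ for some $p,q,r$. In this case its codimension is at most three.
\end{theorem}

Only the existence of the presentation needs a proof. Let $X$ be a complete intersection of codimension $c$. Choose a minimal system of generators $u_1,\dots,u_{c+2}$ of $R$ which consists of monomials. Then $R=\CC[U_1,\dots,U_{c+2}]/I$, where $I=(f_1,\dots,f_c)$ and the $f_j$ are $L$-homogeneous without linear terms. By adjunction,
\begin{equation}\label{eq:adj}
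\sum_j|f_j|-\sum_i|u_i|=\eps .
\end{equation}

Let $V$ be the two-dimensional space spanned by $s_1,s_2,s_3$ on the surface. Call a monomial in the $\xi_i$ \emph{rigid} if it is not divisible by any $s_i$. Each non-zero graded piece of $R$ is of the form $g\cdot{\rm Sym}^\nu V$ with $g$ rigid. We write $\nu(u)$ for this number $\nu$ if $u$ has the degree of that piece. Then $\nu(uu')\ge\nu(u)+\nu(u')$, and a monomial $u$ is rigid if and only if $\nu(u)=0$.

\begin{lemma}\label{lem:count}
We have $\sum_j\nu(f_j)=1+\sum_i\nu(u_i)$.
\end{lemma}

\begin{proof}
Push the normal bundle sequence of $X\setminus\{0\}\subset\CC^{c+2}$ forward to $\PP^1$ and take $\widehat G$-invariants. Both operations are exact, and we obtain
\[
0\to\mathcal T\to\bigoplus_i\calO_{\PP^1}(\nu(u_i))\to\bigoplus_j\calO_{\PP^1}(\nu(f_j))\to0 ,
\]
where $\mathcal T$ is the sheaf of invariant vector fields. The Euler field spans a trivial subbundle of $\mathcal T$. The quotient is the sheaf of vector fields on $\PP^1$ which vanish at the three isotropic points. So $\deg\mathcal T=-1$.
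\end{proof}

\begin{proposition}\label{prop:binom}
The monomials $u_i$ and the relations $f_j$ can be chosen so that each of $f_1,\dots,f_{c-1}$ is a difference of two monomials.
\end{proposition}

\begin{proof}
We may assume that $c\ge2$. There are two cases.

\smallskip
(1) \emph{For each $i$ there is a non-constant rigid monomial in $R$ which does not vanish on $D_i$.}

A rigid monomial spans its graded piece, so it is a product of rigid generators. Hence the rigid generators have no common zero on $X\setminus\{0\}$. In particular two of them, say $u_{c+1}$ and $u_{c+2}$, are algebraically independent. Then $\det(\partial f_j/\partial U_i)_{i,j\le c}\neq0$ in $R$, and we can number the relations so that $\partial f_j/\partial U_j\neq0$. It follows that $\nu(f_j)\ge\nu(u_j)$. By Lemma~\ref{lem:count}, one of the differences $\nu(f_j)-\nu(u_j)$ is $1$ and the others are $0$.

We claim that $\nu(f_j)=0$ for all but one $j$. This is clear if all generators are rigid. Otherwise let $k\geq1$ be the number of non-rigid generators and let $\nu_0$ be the largest $\nu(u_i)$. After the rigid variables are set equal to zero, the $f_j$ define the origin of $\CC^k$. Hence at least $k$ relations contain a monomial in the non-rigid variables alone, and for these $\nu(f_j)\ge2$. Moreover, a power of each non-rigid variable occurs in some relation. So $2\nu_0\le\nu_0+1$, that is, $\nu_0=1$. Now at most one relation has $\nu(f_j)\geq2$, so $k=1$. Then $\sum\nu(f_j)=2$ by Lemma~\ref{lem:count}, and the claim follows.

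In a degree with $\nu=0$, all monomials in the $U_i$ have the same image in $R$. So $I$ is spanned there by differences of monomials, and we are done.

\smallskip
(2) \emph{Every non-constant rigid monomial in $R$ vanishes on $D_1$, say.}

Let $\mm$ be the homogeneous maximal ideal of $R$. Monomials in $\mm\setminus\mm^2$ of different $L$-degrees can be included in a minimal system of generators. A non-zero homogeneous element of $I$ can be included among the $f_j$ if it has a quadratic term, or if $|\cdot|$ takes its least value on it.

Let $\lambda$ be the least value of $|\cdot|$ on the non-constant monomials of $R$ with $\ord_1=0$. A monomial attaining it is $gs_2$ or $gs_3$, where $g$ is a monomial in $\xi_2,\xi_3$. Then $gs_1,gs_2,gs_3$ and $t:=g\,\Xi$ belong to $R$, and
\[
|gs_i|=\lambda,\qquad |t|=\lambda-\eps,\qquad\ord_1t=1 .
\]
All homogeneous elements of $\mm$ with $|\cdot|<\lambda$ vanish on $D_1$. Hence those of $\mm^2$ with $|\cdot|\le\lambda$ have $\ord_1\ge2$.

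Let $t_0\in R$ be a monomial with $\ord_1t_0=1$ and with $|t_0|$ minimal. By the last remark we may take $u_{c+1}=gs_2$ and $u_{c+2}=t_0$. These functions are local coordinates on $X$ at a point of $D_1$. So we can number the relations in such a way that no $\partial f_j/\partial U_j$ vanishes at this point. These derivatives are not constant, whence $|f_j|-|u_j|\ge\lambda$. By \eqref{eq:adj},
\[
c\lambda\le\sum_{j=1}^c(|f_j|-|u_j|)=\eps+\lambda+|t_0|\le2\lambda .
\]
Therefore
\begin{equation}\label{eq:c2}
c=2,\qquad |t_0|=\lambda-\eps,\qquad |f_j|=|u_j|+\lambda .
\end{equation}
We may thus take $t_0=t$, and we have to find one binomial relation.

(2a) Suppose that $t$ is divisible by $s_i$. Then $i\ne1$. The monomial $t':=t\,\Xi/s_i\in R$ has $\ord_1t'=2$ and $|t'|<\lambda-\eps$. By \eqref{eq:c2}, the elements of $\mm^2$ of this degree have $\ord_1\ge4$. So $gs_i,t,t'$ can be taken as generators, and $(gs_i)t'=t^2$ is the required relation.

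(2b) Suppose that $t$ is rigid and that there is a second choice $g'\neq g$ for $g$. Then $t':=g'\Xi$ and $t$ have different $L$-degrees. So $gs_2,g's_2,t,t'$ can be taken as generators, and $(gs_2)t'=(g's_2)t$ is the required relation.

(2c) Suppose that $t$ is rigid and that $g$ is unique. Then $gV$ is a graded piece of $R$, and it is the only one with $|\cdot|=\lambda$ which does not vanish on $D_1$. So it contains $\partial f_j/\partial U_j$. Hence $\nu(f_j)\geq\nu(u_j)+1$, and equality holds by Lemma~\ref{lem:count}.

We have $gV\cap\mm^2\subset\CC gs_1$. If $gs_1\notin\mm^2$, we include it among the generators. In either case $gs_1$ is a monomial in $u_1,u_2,t$. It is not a power of $t$, because $\ord_2(gs_1)<\ord_2t$. So we can arrange that $|u_1|\le|u_2|$ and that either $u_1=gs_1$ or $|u_1|<\lambda$. In the latter case $u_1$ is rigid. Otherwise some $u_1\Xi/s_i$ would be an element of $\mm$ on which $|\cdot|$ is smaller than on all four generators.

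Since $I$ is prime, $f_1$ contains a monomial $Q$ which is not divisible by $U_1$. We claim that $Q$ does not involve $U_3$, the variable of $gs_2$, and that its image in $R$ is $u_1\cdot gs_i$ for some $i$. Let $u_1$ be rigid. If $U_3$ divided $Q$, then $Q/U_3$ would have the degree of $u_1$ and would express $u_1$ by the other generators. The second assertion holds because $\nu(f_1)=1$. Now let $u_1=gs_1$. Then $U_1$ and $U_3$ are the only monomials of the degree of $gV$. Moreover, $U_3^2$ is the only monomial of the degree of $f_1$, with at least two factors, which does not vanish on $D_1$. So $U_3^2$ does not occur in $f_1$, and $Q$ does not involve $U_3$. The image of $Q$ is some $g^2s_is_j$ and vanishes on $D_1$, so it is divisible by $s_1$. This proves the claim.

If $i=3$, we replace the generator $gs_2$ by $gs_3=-gs_1-gs_2$. Now $gs_i$ is a monomial in the generators. So $Q=u_1\cdot gs_i$ is a non-trivial binomial relation, and $|\cdot|$ takes its least value $|f_1|$ on it.
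\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:CI}]
Choose generators and relations as in Proposition~\ref{prop:binom}. Let $\Sigma$ be the semigroup and $M'$ the group generated by the exponents of the $u_i$. We first show that $M'=M$.

Let $\xi^m\in R$ with $\ord_i\xi^m<\alpha_i$. It is a linear combination of monomials from $\Sigma$ of the same degree. Their orders along $D_i$ are congruent to that of $\xi^m$ modulo $\alpha_i$, so one of them has the same order. Since $R$ contains monomials with $\ord_i=1$, there is $m\in\Sigma$ with $\langle m,e_i\rangle=1$. The same argument, applied to $\alpha_im-b_i+b_j$ with $j\neq i$, gives $m'\in\Sigma$ of the degree of $\alpha_im$ with $\langle m',e_i\rangle=0$. Thus, for each $i$, the group $M'\cap M^0$ contains the exponent of a Laurent monomial $s_1^{k_1}s_2^{k_2}s_3^{k_3}$ with $k_1+k_2+k_3=0$ and $k_i=1$.

Let $h$ be a point of the torus $\Hom(M,\CC^*)$ which is trivial on $M'$. Let $(h_1:h_2:h_3)$ be its image in the torus $\Hom(M^0,\CC^*)$, which has the homogeneous coordinates $s_i$. The set $X^\circ:=X\setminus\bigcup\overline D_i$ is the preimage of the line $\sum s_i=0$. Suppose that $h\ne1$. As the $u_i$ separate points, $hX^\circ$ and $X^\circ$ are disjoint. The lines $\sum s_i=0$ and $\sum h_is_i=0$ meet in the torus if the $h_i$ are pairwise different. So two of the $h_i$ agree, and then all three agree by the previous paragraph. Thus $h$ is trivial on $M'+M^0$. But $M'+M^0=M$, since the degrees of the $u_i$ generate $L$. This contradiction shows that $M'=M$.

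The variety $X$ is a normal Cartier divisor through the vertex of the graded complete intersection $Y:=\{f_1=\dots=f_{c-1}=0\}$. Hence $Y$ is normal and irreducible of dimension three. It contains the threefold $\Spec\CC[\Sigma]$, so the two are equal. Thus $Y=Y_\sigma$ for a cone $\sigma$ containing the $e_i$, and $Y=Y_{p,q,r}$ by Nakajima's theorem. Finally, both $f_c$ and $\xi^{b_1}+\xi^{b_2}+\xi^{b_3}$ generate the ideal of $X^\circ$ in $\CC[M]$. So their quotient is a constant times a monomial $\xi^{m_0}$.
\end{proof}

\section{Virtual singularities} \label{SectVirt}

\begin{definition}
A \emph{virtual singularity} is a polynomial of cusp type of the form
\begin{equation}\label{eq:virt}
F=xyz\cdot H(1+S)^p\bigl(1+T(1+S)^q\bigr)^r-xyz ,
\end{equation}
where $S,T,H$ are Laurent monomials in $x,y,z$ with linearly independent exponents and $p,q,r$ are as in Section~\ref{SectCI}.
\end{definition}

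The exponents of $S,T,H$ are a basis of $\Lambda_F$, and in this basis $\Delta-\one$ is the trapezoid $\Delta_{p,q,r}$ at height one.

\begin{corollary}\label{cor:virt}
The triangular complete intersection singularities are exactly the transposes of the virtual singularities.
\end{corollary}

\begin{proof}
The transpose of \eqref{eq:virt} is a hypersurface in $Y_{p,q,r}$ by Proposition~\ref{prop:transp}(1). Conversely, take a presentation of $X$ as in Theorem~\ref{thm:CI}. Let the exponents of $S,T,H$ be the images under $B$ of the basis of $N$ used in \eqref{eq:l}. By Propositions~\ref{prop:transp}(2) and \ref{prop:adm}, formula \eqref{eq:virt} defines a polynomial of cusp type with $\gamma_i=\alpha_i$ and $\Lambda_F=BN$. So $X_F=X$.
\end{proof}

We now show that the Milnor number detects the trapezoids. For any polynomial $F$ of cusp type, define the \emph{Milnor number} by $\mu_F:=\chi(F^{-1}(c))-1$ for general $c\in\CC$.

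\begin{theorem}\label{thm:mu}
Let $F$ be of cusp type. Then
\[
\mu_F\ge\gamma_1+\gamma_2+\gamma_3-1+a_F .
\]
If $\mu_F<\gamma_1+\gamma_2+\gamma_3-1+2a_F$, then $X_F$ is a complete intersection.
\end{theorem}

\begin{proof}
Choose Laurent monomials $S,T,H$ whose exponents are a basis of $\Lambda_F$, such that $\ff=xyz\,H\,g(S,T)$ for a Laurent polynomial $g$. Put $\chi_g:=\chi((\CC^*)^2\setminus\{g=0\})$.

(1) We compute $\mu_F$ by means of the map $(\ff,xyz)$ to the plane with coordinates $(\zeta_1,\zeta_2)$. Write $w=d'/d$ in lowest terms. By homogeneity, the Euler characteristic of the fibre over a point of $(\CC^*)^2$ is a function $\psi$ of $\eta:=\zeta_2^{d}/\zeta_1^{d'}$. It has a constant value $\psi_0$ outside a finite set. Put $\Psi:=\sum_\eta(\psi(\eta)-\psi_0)$. Consider the lines
\[
\zeta_1-\zeta_2=c,\qquad \zeta_1=\zeta_2,\qquad \zeta_2=-c
\]
in $(\CC^*)^2$. Their Euler characteristics are $-1,0,0$, and $\eta$ has the degrees $d$, $d-d'$, $d'$ on them. For general $c$, their preimages in $\CC^3$ therefore have the Euler characteristics
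\[
d\Psi-\psi_0,\qquad(d-d')\Psi,\qquad d'\Psi .
\]
The second preimage is $\{Hg=1\}\subset(\CC^*)^3$, an $a_F$-fold covering of $(\CC^*)^2\setminus\{g=0\}$. So $(d-d')\Psi=a_F\chi_g$. The complement of the third one in the torus $\{xyz=-c\}$ is $\{\ff=0,\,xyz=-c\}$, which thus has Euler characteristic $-d'\Psi$. Adding the three parts of $F^{-1}(c)$, we get
\begin{equation}\label{eq:chi}
\mu_F+1=a_F\chi_g-\psi_0+\chi(\{\ff=1,\ xyz=0\}).
\end{equation}

(2) We estimate $\psi_0$ by a degeneration as in Viro's patchworking. It is the Euler characteristic of the smooth curve $C(\zeta):=\{\ff=1,\,xyz=\zeta\}$ for small $\zeta\ne0$. For an edge $e$ of $\Delta$, let $\ff_e$ be the corresponding part of $\ff$ and let $C_e:=\{\ff_e=1,\,xyz=1\}$. Let $n_e\in\ZZ^3$ be a linear form which vanishes on $e$ and is positive on the rest of $\Delta$. For a side edge it is a coordinate, and for the corner edge in (B) it is a positive multiple of $kE_2+E_3-k\sum w_iE_i$. In both cases $\langle n_e,\one\rangle>0$. So $\ff_e$ is homogeneous of non-zero degree for a one-parameter subgroup of $\{xyz=1\}$, and $C_e$ is smooth.

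Let $\Omega$ be a general invariant $1$-form on $(\CC^*)^3$. It has a simple pole at every puncture of $C_e$, and hence $-\chi(C_e)$ zeros on $C_e$. On any smooth closed curve $C\subset(\CC^*)^3$ it has at most $-\chi(C)$ isolated zeros, counted with multiplicities. Choose $\tau$ with $\tau^{\langle n_e,\one\rangle}=\zeta$. Translation by $\tau^{-n_e}$ takes $C(\zeta)$ to the curve $\{\ff_e+O(\tau)=1,\,xyz=1\}$. So the zeros on $C_e$ persist on $C(\zeta)$. Zeros which come from different edges are different for small $\zeta$, since they go to infinity in different directions. Hence
\[
-\psi_0\ge-\sum_e\chi(C_e).
\]

For the corner edge in (B), the curve $C_e$ covers a thrice punctured sphere with degree $|\det(\one,(u,1,0),(v,0,k))|=\gamma_1$. For a side edge, $C_e$ is isomorphic to the part of $\{\ff=1\}$ in the torus of the coordinate plane. If a coordinate plane contains no edge, that part has Euler characteristic zero. The $i$-th axis meets $\{\ff=1\}$ in $\gamma_i$ points in case (A) and in none in case (B). So \eqref{eq:chi} gives
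\[
\mu_F+1\ge a_F\chi_g+\gamma_1+\gamma_2+\gamma_3 .
\]

(3) By \cite[Theorem~1]{H}, the number of critical points of $S^{c_1}T^{c_2}g^{c_3}$ on the smooth very affine surface $(\CC^*)^2\setminus\{g=0\}$ is $\chi_g$ for general exponents. In other words, $\chi_g$ is the cardinality of a general fibre of the toric polar map $(Sg_S/g,\,Tg_T/g)$.

This map is dominant. To see this, divide $g$ by the term of a vertex and expand $\log g=\sum c_n S^{n_1}T^{n_2}$. The Jacobian determinant in logarithmic coordinates is
\[
\sum_{\{n,n'\}}c_nc_{n'}\det(n,n')^2\,S^{n_1+n_1'}T^{n_2+n_2'} .
\]
Order the exponents with $c_n\neq0$ by a general linear form which is positive on them. They are not all proportional, because $\Delta$ is two-dimensional. The first exponent and the first one not proportional to it give a term which cannot cancel. So $\chi_g\ge1$, and the inequality follows.

Under the second hypothesis $\chi_g=1$, so the toric polar map is birational. By \cite[Theorem~1]{BRS}, up to a monomial factor and an automorphism of the variety $(\CC^*)^2$, the polynomial $g$ is then one of
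\[
(1+S)^p(1+T(1+S)^q)^r,\qquad (1+S^2+T^2-2S-2T-2ST)^r .
\]
Their Newton polygons are equivalent to $\Delta_{p,q,r}$ and $\Delta_{0,1,2r}$. By Proposition~\ref{prop:transp}(1), $X_F$ is a complete intersection.
\end{proof}

\section{Dolgachev and Gabrielov numbers} \label{SectDolGab}

So far we have Dolgachev numbers for $X$ and Gabrielov numbers for $F$. We now introduce the other two sets of numbers.

\begin{definition}
A triangular singularity $X$ has \emph{Gabrielov numbers} $(\delta_1,\delta_2;\delta_3,\delta_4)$ if the germ of $\{s_1+s_2+s_3=\Xi\}/G$ at the origin is $T_{\delta_1,\delta_2;\delta_3,\delta_4}$.
\end{definition}

In a presentation as in Proposition~\ref{prop:transp}, this surface is the hypersurface $\widetilde\ff=\xi^{m_0}$ in $Y_\sigma$. Indeed, the graded map
\[
\CC[Y_\sigma][s]/(\widetilde\ff-s\xi^{m_0})\longrightarrow\bigl(\CC[\xi,s]/(s_1+s_2+s_3-s\,\Xi)\bigr)^G,\qquad\deg s=\vec\omega,
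\]
is bijective modulo $s$, and $s$ is not a zero divisor in the target. So the map is bijective. The monomial $\xi^{m_0}$ is the one called $ZW$ in \cite{ET2}, and our definition extends the one given there.

The Dolgachev numbers of \cite{ET2} are read off from two faces at infinity, which appear after a special change of coordinates. We use the curves at infinity instead, following an idea of Pinkham \cite{P} and Looijenga \cite{L}.

\begin{definition}
A polynomial $F$ of cusp type has \emph{Dolgachev numbers} $(\delta_1,\delta_2;\delta_3,\delta_4)$ if $F^{-1}(0)/A_F$ has a compactification, smooth along the boundary, whose boundary is the following tree of smooth rational $(-2)$-curves with normal crossings. There are two curves $C_1,C_2$ which meet in one point. Chains of $\delta_1-1$ and $\delta_2-1$ curves are attached to $C_1$, and chains of $\delta_3-1$ and $\delta_4-1$ curves are attached to $C_2$.
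\end{definition}

If $\delta_1=1$, then the cusp is $T_{\delta_2+1,\delta_3,\delta_4}$ and the tree is the star-shaped graph of the same name. In this way the triples of Arnold's duality are included.

Let $F$ be the virtual singularity \eqref{eq:virt}, and let $\Delta_j$ be the face of $\Delta$ on which $l_j$ vanishes. The lattice lengths $\lambda_j$ of these faces are $p,\,p+qr,\,r,\,r$. If $\Delta_j$ is a side edge in the plane $E_i=0$, define the positive integer $\kappa_j$ by $m_i=\kappa_jl_j$. If it is the corner edge in (B), then $\lambda_j=1$, and we define $\kappa_j$ by $km_2+m_3-km_0=\kappa_jl_j$. If $p=0$, put $\kappa_1:=0$. Set
\begin{equation}\label{eq:delta}
(\delta_1,\delta_2;\delta_3,\delta_4):=\bigl(p\kappa_1+q,\ (p+qr)\kappa_2-q;\ r\kappa_3,\ r\kappa_4\bigr).
\end{equation}
Put $l_1^*=l_2^*:=l_3+l_4$ and $l_3^*=l_4^*:=l_1+l_2$. From \eqref{eq:l} we get
\begin{equation}\label{eq:key}
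\delta_jl_j-l_j^*=\lambda_j(\kappa_jl_j-m_0)=B\beta_j,\qquad
\beta_j:=\begin{cases}\lambda_je_i&\text{for a side edge},\\ ke_2+e_3&\text{for the corner edge in (B)},\\ 0&\text{if }j=1,\ p=0.\end{cases}
\end{equation}
In particular $\delta_j\geq1$. Each $\beta_j$ has non-negative entries, and at least one of them is zero.

\begin{proposition}\label{prop:numbers}
The numbers \eqref{eq:delta} are Gabrielov numbers of $X_F$ and Dolgachev numbers of $F$.
\end{proposition}

\begin{proof}
(1) Consider the family $\{W=s\widetilde\ff\}\subset Y_{p,q,r}$. Since $|\widetilde\ff|=|W|+\eps$, we can eliminate $W$. We obtain a family as in Lemma~\ref{lem:cusp}, with $e=\eps$, and with $\eta=1$ exactly if $p=0$. Let $\Delta_j$ be an edge. Along the $Z_j$-axis, $Y_{p,q,r}$ is given by $Z_j^*=W^{\lambda_j}$ up to a unit. For a side edge $\widetilde\ff$ is a unit there, so $\theta_{Z_j}=\lambda_j$. For the corner edge in (B) there are transversal coordinates $y',z'$ in which, up to units, $W=y'z'$ and the terms of $\widetilde\ff$ are $y'$, $z'^k$ and $y'^uz'^v$. Here $ku+v>k$, so $\theta_{Z_j}=k+1$ by Lemma~\ref{lem:node}. In all cases $\theta_{Z_j}=\langle\beta_j,\one\rangle$. By \eqref{eq:key} we have $\delta_j|l_j|=|l_j^*|+\theta_{Z_j}\eps$, and Lemma~\ref{lem:cusp} gives the first assertion.

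(2) The surface $F^{-1}(0)$ is smooth in $(\CC^*)^3$ by the Euler identity. Its intersections with the coordinate planes are weighted homogeneous curves, so every curve of singular points would pass through the origin. Hence $F^{-1}(0)$ is normal, and so is $\mathcal Z:=F^{-1}(0)/A_F$.

Put $T':=T(1+S)^q$ and $\rho:=\ff/(xyz)$. The $A_F$-invariant monomial with exponent $Bn$, $n\in N$, is equal to
\begin{equation}\label{eq:mono}
S^{l_3(n)}(1+S)^{-l_3(n)-l_4(n)}\ T'^{\,l_1(n)}(1+T')^{-l_1(n)-l_2(n)}\ \rho^{m_0(n)} .
\end{equation}
On $\mathcal Z$ we have $\rho=1$, and $(S,T')$ is a birational map to $\PP^1\times\PP^1$. For a prime divisor $\Gamma$ on a model of this surface, let $o(\Gamma)\in M$ be the linear form which assigns to $n$ the order of \eqref{eq:mono} along $\Gamma$. Then $B^{-1}o(\Gamma)$ is the vector of the rational orders of $x,y,z$. For the lines $\Gamma_1,\dots,\Gamma_4$ given by $T'=0$, $T'=\infty$, $S=0$, $S=\infty$, we have $o(\Gamma_j)=l_j$. For $C_1:=\{S=-1\}$ and $C_2:=\{T'=-1\}$, we have $o(C_1)=-l_1^*$ and $o(C_2)=-l_3^*$.

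Blow up the point in which $\Gamma_j$ meets $C_1\cup C_2$. Then blow up the point in which the strict transform of $\Gamma_j$ meets the new exceptional curve, and continue until there are $\delta_j$ exceptional curves $\Gamma_{j,1},\dots,\Gamma_{j,\delta_j}$. Do this for each $j$ and call the result $\widehat{\mathcal Z}$. The curves $C_1$, $C_2$ and $\Gamma_{j,i}$ with $i<\delta_j$ form a tree $\mathcal C$ as in the definition, which is disjoint from the $\Gamma_j$. We have $o(\Gamma_{j,i})=il_j-l_j^*$, and so by \eqref{eq:key}
\[
B^{-1}o(\Gamma_{j,i})=\beta_j-(\delta_j-i)B^{-1}l_j .
\]
By \eqref{eq:B}, the orders of $x,y,z$ are non-negative along all curves outside $\mathcal C$. This gives a birational morphism $\widehat{\mathcal Z}\setminus\mathcal C\to\mathcal Z$. All three coordinates have poles along $C_1$ and $C_2$. A coordinate for which the entry of $\beta_j$ is zero has poles along the $j$-th chain and has order zero along $\Gamma_{j,\delta_j}$. So at every point of $\mathcal C$ one of the coordinates tends to infinity, and the morphism is proper. As $\mathcal Z$ is normal, it is an isomorphism over the complement of a finite set. Hence $\mathcal C$ is the boundary of a compactification of $\mathcal Z$.
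\end{proof}

\section{Strange duality}

Let $X$ be a triangular singularity. Its Poincar\'e series $P_X(g)=\sum_{\vec m\in L}\dim R_{\vec m}\cdot\vec m(g)$ is a rational function on $\widehat G$. The character $\vec\omega\colon\widehat G\to\CC^*$ has degree $a$. We put
\[
\widehat P_X(t):=\prod_{\vec\omega(g)=t}P_X(g),\qquad {\rm Or}_X(t):=\frac{\prod_{i=1}^3(1-t^{\alpha_i})}{1-t} .
\]
Since $R$ is Gorenstein, $P_X(g)=\vec\omega(g)P_X(g^{-1})$. Together with $\widehat P_X(0)=1$, this shows that the rational function $\widehat P_X$ has degree $a$.

For $l\in M$ with $|l|>0$, let $k$ be its order in $M/B\ZZ^3$ and put
\begin{equation}\label{eq:bracket}
[l]:=\prod_{\vec\omega(g)=t}(1-\vec l(g))=(1-t^{k|l|/\eps})^{a/k}.
\end{equation}
This is also the zeta function of the translation by $\vec\omega$ on the finite group $L/\ZZ\vec l$. If $L=\ZZ$ and $X$ is a complete intersection whose weights and degrees are prime to $a$, then \eqref{eq:bracket} shows that $\widehat P_X$ is the usual Poincar\'e series.

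Let $\varphi$ be the monodromy of a polynomial $F$ along a large circle. As in \cite{ET2}, we put
\[
\zeta_F(t):=\prod_{i}\det\bigl(1-t\varphi_*\mid H_i(F^{-1}(c);\CC)\bigr)^{(-1)^i},\qquad\overline\zeta_F(t):=\frac{\zeta_F(t)}{1-t}.
\]
The degree of $\overline\zeta_F$ is $\mu_F$.

\begin{proposition}\label{prop:zeta}
If $F$ is a virtual singularity and $X=X_F$, then $\overline\zeta_F=\widehat P_X\cdot{\rm Or}_X$.
\end{proposition}

\begin{proof}
By the equations of $X$ in $\CC^5$, we have to show that
\begin{equation}\label{eq:zeta}
\zeta_F=\frac{[l_1+l_2]\,[l_3+l_4]\,[m_1]}{[m_0]\,[l_1]\,[l_2]\,[l_3]\,[l_4]}\ \prod_{i=1}^3(1-t^{\alpha_i}).
\end{equation}
The zeta function can be computed with compact supports, so it is multiplicative for a partition of $\CC^3$ into locally closed sets. The set $F^{-1}(0)$ may be ignored.

Let $\Pi$ denote a thrice punctured sphere. The strata in (1)--(3) below are unramified $A_F$-coverings of products of copies of $\Pi$ and $\CC^*$, and $F^a$ is a unit on the base. Compactify the base by a product of projective lines, blow up boundary strata until $F^a$ is a morphism to $\PP^1$, normalize in the covering and resolve toroidally. By A'Campo's formula \cite{AC}, the zeta function is $\prod(1-t^{m_\Gamma})^{\chi(\Gamma^\circ)}$. Here $\Gamma$ runs over the polar components of $F$, the number $m_\Gamma$ is the order of the pole, and $\Gamma^\circ$ is the part of $\Gamma$ outside the other boundary components. For an exceptional component, $\Gamma^\circ$ is fibred in tori and does not contribute. For a boundary divisor $\Gamma$ of the product, define $o(\Gamma)\in M$ as in Section~\ref{SectDolGab}. The ramification index along $\Gamma$ is the order of $o(\Gamma)$ in $M/B\ZZ^3$, and $xyz$ has the rational order $|o(\Gamma)|/\eps$ by \eqref{eq:B}. Suppose that $F$ has the rational order $-|l|/\eps<0$ along $\Gamma$, where $l\equiv-o(\Gamma)$ modulo $B\ZZ^3$. Then the components over $\Gamma$ contribute $[l]^{\chi(\Gamma^\circ)}$, by \eqref{eq:bracket}.

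(1) The set $xyz(1+S)(1+T')\neq0$. The base is $\Pi^3$ with the coordinates $S,T',\rho$, and $F=xyz(\rho-1)$. By \eqref{eq:mono}, the poles of $F$ are $T'=-1$, $S=-1$ and $\rho=\infty$, with $l=l_1+l_2$, $l=l_3+l_4$ and $l=m_0+b_1=m_1$. Each has $\chi(\Gamma^\circ)=1$. We obtain the numerator of the fraction in \eqref{eq:zeta}.

(2) The set $xyz\neq0$, $T'=-1$. The base is $\Pi\times\CC^*$ with the coordinates $S,H$, and $F=-xyz$. Only the divisor $H=\infty$ contributes, and it gives $[m_0]^{-1}$.

(3) The set $xyz\neq0$, $S=-1$. If $p>0$, then $F=-xyz$, the base is $(\CC^*)^2$, and the contribution is $1$. If $p=0$, then $F=xyz(H-1)$ and the base is $\CC^*\times\Pi$ with the coordinates $T,H$. Only $T=\infty$ contributes, and it gives $[l_1]^{-1}$.

(4) The torus of a coordinate plane, say of $z=0$. The contribution is $1$ unless the plane $E_3=0$ contains an edge $\Delta_j$. In that case $\ff(x,y,0)$ is a monomial times a power of a binomial. Its exponents generate the lattice $N\cap l_j^\perp$, embedded in $\ZZ^2$ by $(m_1,m_2)$. So its fibre is a covering of $\Pi$ with the group $M/\langle l_j,m_1,m_2\rangle$, and the monodromy is the deck transformation $m_0$. Since $m_3=m_0+b_3$ is a multiple of $l_j$, this group is $L/\ZZ\vec l_j$, and $m_0$ corresponds to $-\vec\omega$. We obtain $[l_j]^{-1}$.

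(5) A coordinate axis, say the $x$-axis. In case (A) it contributes $1-t^{\alpha_1}$. In case (B) it contributes $1$. Let $\Delta_j$ be the corner edge. Evaluation at its ends identifies $M/\ZZ l_j$ with $\ZZ^2$ and sends $b_1,b_2,b_3$ to $(u-1,v-1)$, $(0,-1)$, $(-1,k-1)$. So $L/\ZZ\vec l_j$ is generated by $\vec\omega$ and has order $k(u-1)+v=\alpha_1$. Hence the contribution can be written as $(1-t^{\alpha_1})/[l_j]$.

The product of all contributions is \eqref{eq:zeta}.
\end{proof}

In particular, the virtual singularities attain the bound of Theorem~\ref{thm:mu}.

\begin{definition}
A polynomial $F$ of cusp type is a \emph{strange dual} of a triangular singularity $X$ if $A_F=A_X$ and
\begin{itemize}
\item[(a)] the Gabrielov numbers of $F$ are the Dolgachev numbers of $X$,
\item[(b)] $F$ has Dolgachev numbers which are Gabrielov numbers of $X$,
\item[(c)] $\overline\zeta_F(t)=\widehat P_X(t)\cdot{\rm Or}_X(t)$.
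\end{itemize}
\end{definition}

\begin{theorem}\label{thm:main}
Let $X$ be a triangular singularity with Dolgachev numbers $\alpha_1,\alpha_2,\alpha_3$ and Gorenstein parameter $a$. The following are equivalent.
\begin{itemize}
\item[(i)] $X$ is a complete intersection.
\item[(ii)] $X$ has a strange dual.
\item[(iii)] There is a polynomial $F$ of cusp type with Gabrielov numbers $\alpha_1,\alpha_2,\alpha_3$ such that $A_X\subset A_F$ and $\mu_F\le\alpha_1+\alpha_2+\alpha_3-1+a$.
\end{itemize}
If these conditions hold, then $X$ has codimension at most three, and it has a strange dual of the form \eqref{eq:virt}.
\end{theorem}

\begin{proof}
If (i) holds, then $X$ is the transpose of a virtual singularity by Corollary~\ref{cor:virt}. This is a strange dual by Propositions~\ref{prop:numbers} and \ref{prop:zeta}. Condition (ii) implies (iii) by a comparison of the degrees in (c). Assume (iii). Then $a\le a_F$, and Theorem~\ref{thm:mu} gives $a_F\le a$. So $A_X=A_F$ and $X=X_F$. This is a complete intersection by the second part of Theorem~\ref{thm:mu}. The bound for the codimension is contained in Theorem~\ref{thm:CI}.
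\end{proof}

For a grading by $\ZZ$, the condition on the groups is a numerical one.

\begin{corollary}\label{cor:Z}
Let $X$ be a weighted homogeneous normal Gorenstein surface singularity with Gorenstein parameter $a>0$, whose orbit curve is a projective line with three isotropic points of orders $\alpha_1,\alpha_2,\alpha_3$. Then $X$ is a complete intersection if and only if there is a polynomial of cusp type with Gabrielov numbers $\alpha_1,\alpha_2,\alpha_3$, Gorenstein parameter $a$ and Milnor number $\alpha_1+\alpha_2+\alpha_3-1+a$.
\end{corollary}

\begin{proof}
The $i$-th coordinate gives a homomorphism $L\to\ZZ/\alpha_i\ZZ$ which sends $\vec\omega$ to $-1$. As $\vec\omega$ is $a$ times a generator of $L$, the number $a$ is prime to each $\alpha_i$. So $B$ has rank at least two modulo every prime factor of $a$, and $\ZZ^3/B\ZZ^3$ has only one subgroup of order $a$. Hence $a_F=a$ implies $A_F=A_X$, and Theorem~\ref{thm:main} applies.
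\end{proof}

\section{Examples}

For $(p,q,r)=(0,1,1)$ we have $Y_{p,q,r}=\CC^3$, the polynomial $\ff$ is invertible, and $\widetilde\ff$ is its Berglund-H\"ubsch transpose. The polynomials of \cite[Table~1]{ET2} belong, after a rescaling of the variables, to $(p,q,r)=(0,2,1)$ and $(1,0,1)$.

Table~\ref{TabEx} lists some virtual singularities $\ff-xyz$, where always $w<1$. The numbers are computed from Proposition~\ref{prop:adm} and \eqref{eq:delta}. The first two lines are the types ${\rm IIB}^\sharp$ and IIB of \cite{ET2}, and the numbers agree with those found there. For type IIB, the duality theorem of \cite{ET2} covers the case $j=1$. The last line contains type I, as the case $q=2$, $r=1$.

\begin{table}[ht]
\begin{center}
\small
\begin{tabular}{|c|c|c|c|}
\hline
$\ff$ & $p,q,r$ & ${\rm Gab}(F)={\rm Dol}(X_F)$ & ${\rm Dol}(F)={\rm Gab}(X_F)$\\
\hline
$(y+x^i)(y+z^k)$ & $1,0,1$ & $ik-k+i,\ 2,\ ik-i+k$ & $k,i;\ k,i$\\
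$(x^i+y^j)^2+yz^k$ & $0,2,1$ & $2i,\ 2j,\ 2i(k-1)$ & $2,2k-2;\ i,i(2j-1)$\\
$((x^i+y^j)^q+z^k)^r$ & $0,q,r$ & $qri,\ qrj,\ rk$ & $q,q(rk-1);\ ri,rj$\\
\hline
\end{tabular}
\end{center}
\caption{Some virtual singularities}\label{TabEx}
\end{table}

\begin{proposition}
The triangular complete intersections of codimension three are the singularities
\[
Z_1Z_2=W^r,\qquad Z_3Z_4=Z_1^q,\qquad Z_3^i+Z_4^j+Z_2^k=0,\qquad q,r,i,j,k\ge2 .
\]
Such a singularity has the strange dual $((x^i+y^j)^q+z^k)^r-xyz$.
\end{proposition}

\begin{proof}
These polynomials are virtual singularities, and their transposes have the stated equations, which contain no linear terms. Conversely, suppose that the three equations of a presentation in $Y_{p,q,r}$ contain no linear terms. Then $r\ge2$ and $p+q\ge2$. So $\Delta_2,\Delta_3,\Delta_4$ have length at least two and are side edges, and $\widetilde\ff=Z_2^{\kappa_2}+Z_3^{\kappa_3}+Z_4^{\kappa_4}$ with all $\kappa_j\geq2$. If $p>0$, then $\Delta_1$ would be a corner edge. Up to the order of the coordinates, its ends are $(r\kappa_2,p\kappa_3,0)$ and $(r\kappa_2,0,p\kappa_4)$, which contradicts (B). Hence $p=0$.
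\end{proof}

\begin{example}
Let $F=((x^2+y^3)^2+z^5)^2-xyz$. Its transpose is graded by $\ZZ$, with the system of weights $(24,37,40,50,60;\,74,100,120)$ and with $a=83$. The Gabrielov numbers of $F$ are $8,12,10$, its Dolgachev numbers are $(2,18;4,6)$, and $\mu_F=112$. Here $\widehat P_X=P_X$.
\end{example}

\begin{example}
In general one cannot replace $\widehat P_X$ by $P_X$. The transpose of $F=x^3y+y^7+z^2-xyz$ is $x^3+xy^7+z^2=0$, with the system of weights $(14,4,21;42)$ and with $a=3$. The function $P_X\cdot{\rm Or}_X$ vanishes at the primitive $42$nd roots of unity, whereas
\[
\overline\zeta_F(t)=\frac{(1-t^2)(1-t^{14})^2}{(1-t)(1-t^7)^2}.
\]
\end{example}

\begin{remark}
The converse in Theorem~\ref{thm:main} concerns duals of the form $\ff-xyz$, the form used in \cite{ET1,ET2}. The eigenvalues of the monodromy of any polynomial are roots of unity. So the converse would extend to all polynomials if the following were true: a triangular singularity is a complete intersection whenever all zeros of $\widehat P_X$ are roots of unity. For $a=1$ this is a theorem of Lenzing and de la Pe\~na \cite[Theorem~3]{LP}. For $a>1$ we have neither a proof nor a counterexample. The analogous statement for numerical semigroups is a conjecture of Ciolan, Garc\'ia-S\'anchez and Moree \cite{CGM}; see \cite{X} for the case of four generators.
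\end{remark}

\end{document}
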